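\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exponentially accurate separation of phonons and spins in many-ion quantum simulators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\def\loc{{\rm loc}}
\def\eff{{\rm eff}}
\def\ad{{\cal A}}
\def\cL{{\cal L}}
\def\cD{{\cal D}}
\def\eps{\varepsilon}

\begin{abstract}
We bound the effect of phonons on an analog simulator of $N$ trapped ions, for Ising, XY and Heisenberg couplings and for every spin observable. The evolution operator is factorized to all orders in $\eps$, the ratio of the spin energy scale to the laser detuning. If the phonons start in their ground state and the force is switched smoothly, they return to that state, and the spins evolve under a renormalized spin Hamiltonian. In the rotating-wave approximation, the error after a simulated time $T$ is at most of order $NTe^{-c/[\eps\ln(1/\eps)]}$ for the transverse-field Ising model and $NTe^{-c/\sqrt{\eps}}$ for the other models. With counter-rotating terms, the factorization holds up to an order set by the ratio of the trap frequency to the phonon bandwidth. We then remove the renormalization by extrapolating in the laser power. At fixed $T$, this gives local observables of the ideal model to accuracy $\eta$ from runs whose duration is only \textit{polylogarithmic} in $N/\eta$.
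\end{abstract}

\maketitle

Feynman's idea of letting one quantum system imitate another~\cite{feynman} is now realized with crystals of trapped ions, in which laser-driven phonons carry the interaction between spins~\cite{porras,monroe}. The phonons also cause errors. Wang and Freericks~\cite{wf} argued that, to lowest order, they do not change the probabilities of product states along the Ising axis of a transverse-field Ising simulator. They expected this protection to fail for entanglement witnesses and for XY and Heisenberg models. Corrections to the spin description have been studied perturbatively and numerically~\cite{deng,wf2,wall}, and smooth ramps are known to suppress spin-motion entanglement in gates~\cite{aese}. The closest recent work is that of Sheils, Wang and Katz~\cite{sheils}. They combine two changes of frame with optimized waveforms for the Ising model, estimate a residual error that falls as a power of the detuning, and test the method numerically on four ions. Here we prove that \textit{the phonons separate from the spins with exponential accuracy, for all of these models, for every observable, and with constants independent of the number of ions}. Their remaining effect is a renormalization of the spin Hamiltonian, and we show how to remove it to all orders using only global beams.

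Simulators are most useful at sizes beyond classical computation, so the dependence of the error on $N$ matters. For finite-dimensional simulators based on virtual transitions, Guo and Zhao~\cite{guo} proved an infidelity of order $\eps^2$, with an overhead polynomial in size and accuracy. Harley and Christandl~\cite{harley} obtained a polylogarithmic overhead by extrapolation. They treat ground and Gibbs states of noncritical systems with qubit mediators and exponentially decaying interactions, and they leave dynamics as an open direction. Our first step follows the strategy of local Schrieffer-Wolff theory~\cite{bravyi}, prethermalization~\cite{abanin,yin} and many-body adiabatic theorems~\cite{bachmann,counter}. Those results concern bounded interactions, whereas phonons are unbounded and hop with a dipolar tail. The estimates that handle this, and the analyticity bound that justifies extrapolating dynamics, are proved below.

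We set $\hbar=1$ and, as in Ref.~\cite{wf}, take harmonic phonons and a force linear in the ion displacements. Let $a_p$ annihilate a local phonon, where $p$ labels an ion and a direction, so that there are at most $3N$ modes. Let $\omega$ be the real symmetric matrix whose eigenvalues are the normal-mode frequencies. The force oscillates as $\sin\mu t$. In the frame rotating at $\mu$, with $\Delta=\omega-\mu$ and a constant phase absorbed in $a_p$, the Hamiltonian is
\begin{align}
H(t)&=H_0+\lambda(V_++V_+^\dagger)+\lambda^2H_B,\label{eq:H}\\
H_0&=\sum_{pq}\Delta_{pq}a_p^\dagger a_q,\qquad H_B=\sum_j{\bf B}_j(\tau)\cdot\boldsymbol\sigma_j,\nonumber\\
V_+&=(1-\kappa e^{i\theta})\sum_{j\alpha p}g_{j\alpha,p}(\tau)\,\sigma_j^\alpha a_p^\dagger .\nonumber
\end{align}
Here $g$ is real, $\theta=2\mu t$, and we write $V=V_++V_+^\dagger$. The value $\kappa=1$ keeps the counter-rotating terms, as in Ref.~\cite{wf}. The value $\kappa=0$ is the rotating-wave model, in which each phonon branch may have its own beat note. The simulated time is $\tau=\eps t\in[0,T]$, with $\eps=\lambda^2$. Lowering $\eps$ weakens the force and the field and lengthens the run, while leaving fixed the target Hamiltonian
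\begin{equation}
h_0=H_B-\!\sum_{j\alpha,j'\beta}\!\Big[g\Big(\frac1\Delta+\frac{\kappa}{\Delta+2\mu}\Big)g^T\Big]_{j\alpha,j'\beta}\sigma_j^\alpha\sigma_{j'}^\beta .
\label{eq:h0}
\end{equation}
We speak of the Ising case when only $\alpha=x$ occurs in $g$. Coupling different spin components to different branches gives the XY and Heisenberg models.

We fix an integer $n\ge2$, the order of the factorization, and make three assumptions.

(i) The beat note lies outside the phonon band, in the sense that $\pm\Delta_{pp}-\sum_{q\ne p}|\Delta_{pq}|\ge1$ with the same sign for all $p$. This fixes the unit of frequency. We also have $\sum_q|\Delta_{pq}|\le D$.

(ii) The waveforms are $n$ times continuously differentiable. For $0\le d\le n$, the absolute row and column sums of $\partial_\tau^dg$ and the numbers $|\partial_\tau^d{\bf B}_j|$ are at most $G\Gamma^dd!$, where $\Gamma\ge1$. Each $\partial_\tau^dg$ vanishes at $\tau=0$ and $\tau=T$.

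(iii) Either $\kappa=0$ or $nD\le\mu$.

Throughout, $C$ and $c$ denote positive constants that depend only on $D$ and $G$, and may change from line to line. We put
\begin{equation}
\Lambda=\Gamma\ \text{ (Ising case)},\qquad \Lambda=\Gamma+n\ \text{ (otherwise)}.
\end{equation}

These assumptions fit the usual experiment. For transverse modes $\omega^2=\omega_\perp^2-L$, where $L$ is a graph Laplacian with weights proportional to the inverse cubed distances between ions. Its largest absolute row sum $\ell$ is bounded independently of $N$ for chains and planar crystals with a fixed minimum spacing. If $\ell<\omega_\perp^2$, the binomial series gives $\omega=\omega_\perp-L/2\omega_\perp$ up to a matrix with absolute row sums at most $\ell^2/2\omega_\perp^3$. Hence (i) holds, after a choice of units, whenever $\mu-\omega_\perp>\ell^2/2\omega_\perp^3$. For a global beam $g\propto\omega^{-1/2}$, whose row sums are bounded by the same argument.

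A suitable ramp $f(\tau)$ is the indicator of an interval convolved with $n+1$ normalized boxes of widths $w_i\propto1/i$ and fixed total width~\cite{hormander}. It obeys $|f^{(d)}|\le\prod_{i\le d}(2/w_i)$, so (ii) holds with $\Gamma=O(\ln n)$. If $g\propto f$ and ${\bf B}\propto f^2$, then $h_0$ is $f^2$ times a constant Hamiltonian. Sudden quenches of the target model are therefore included.

We now factorize the evolution. For the moment all series in $\lambda$ are formal, and their coefficients are polynomials in $a$ and $a^\dagger$. We treat $\tau$ and $\theta$ as independent, so that $\partial_t=2\mu\partial_\theta+\lambda^2\partial_\tau$, and a dot denotes $\partial_\tau$. Define
\begin{equation}
\cL X=[H_0,X]-2i\mu\,\partial_\theta X,\qquad \ad_XY=[Y,X],
\end{equation}
and note that $\cL(X^\dagger)=-(\cL X)^\dagger$. We show below that $\cL$ is invertible on the operators to which we apply $\cL^{-1}$. The first factor is the spin-dependent displacement $e^{\lambda W}$, with $W=(\cL^{-1}V_+)^\dagger-\cL^{-1}V_+$. Since $\cL W=-V$,
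\begin{equation}
e^{-\lambda W}(H-i\partial_t)e^{\lambda W}=H_0-i\partial_t+\sum_{k\ge2}\lambda^kV_k,
\end{equation}
where
\begin{equation}
V_k=\frac{k-1}{k!}\ad_W^{k-1}V+\frac{\ad_W^{k-2}H_B-i\ad_W^{k-3}\dot W}{(k-2)!}
\label{eq:Vk}
\end{equation}
and the last term is absent for $k=2$. This is the analog of the factorization in Ref.~\cite{wf}, whose approximation corresponds to keeping only $V_2$.

The second factor is $e^S$, with $S=\sum_{k=2}^n\lambda^kS_k$ anti-Hermitian. Writing $\phi(x)=(e^x-1)/x$, conjugation by it gives
\begin{equation}
H_0-i\partial_t+\phi(\ad_S)(\cL S-i\lambda^2\dot S)+e^{\ad_S}\sum_k\lambda^kV_k .
\label{eq:second}
\end{equation}
The coefficient of $\lambda^k$ in the last two terms is $\cL S_k+F_k$, where $F_k$ is Hermitian and involves only $S_{k'}$ with $k'<k$. On the phonon vacuum $|0\rangle$ we can write uniquely
\begin{equation}
F_k|0\rangle=(E_k+E_k'+F_k^+)|0\rangle .
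\end{equation}
Here $E_k$ and $E_k'$ are Hermitian spin operators, $E_k$ is independent of $\theta$, and $E_k'$ has zero mean in $\theta$. The operator $F_k^+$ is a polynomial in $a^\dagger$ with spin coefficients and no constant term. We choose
\begin{equation}
S_k=(\cL^{-1}A_k)^\dagger-\cL^{-1}A_k,\qquad A_k=F_k^++\tfrac12E_k' .
\end{equation}
Then $\cL S_k=-A_k-A_k^\dagger$, and so
\begin{equation}
(\cL S_k+F_k)|0\rangle=E_k|0\rangle,\qquad 2\le k\le n.
\label{eq:vac}
\end{equation}
Terms that scatter existing phonons are left alone, so no small differences of mode frequencies appear in denominators.

Three properties follow by induction on $k$. First, the degree in $a,a^\dagger$ at order $k$ has the parity of $k$, so $E_k=0$ for odd $k$. Second, $E_k$ does not depend on $n$. Third, at $\tau=0,T$ the operator $W$ and its derivatives vanish, only $V_2=H_B$ survives, and every $S_k$ vanishes. Evaluating $V_2=H_B+\frac12[V,W]$ in the vacuum gives $E_2=h_0$. We define
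\begin{equation}
h_k=E_{2k+2},\qquad H_\eff=\sum_{0\le k\le n/2-1}\eps^kh_k .
\end{equation}

To estimate these operators we need a norm that does not grow with $N$ and that controls the unbounded $a_p$. Put $r=\sqrt n$ and use the unnormalized basis $e_I=\prod_p(a_p^\dagger/r)^{I_p}|0\rangle$, with $|I|=\sum_pI_p$. In this basis $a_p^\dagger$ has matrix elements $r$, and $a_p$ has matrix elements $I_p/r$, which are at most $r$ when $I_p\le n$. An operator $X$ becomes a matrix of spin operators through $Xe_J=\sum_Ie_IX_{IJ}$.

Regard each spin and each mode as a site. A \textit{term of order} $k\le n$ is $X(\tau)e^{il\theta}$, where $l$ is an integer and $X$ has degree at most $k$ in $a,a^\dagger$. It has a nonempty support of at most $k$ spins and $k$ modes, outside which it acts trivially. Its weight is
\begin{equation}
\nu_k(X)=\sum_{d=0}^{n+1-k}\frac{(2\Gamma)^{-d}}{d!}\max_{|J|\le n-k}\sum_I\|\partial_\tau^dX_{IJ}\| .
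\label{eq:nu}
\end{equation}
A term of order $k'$ adds at most $k'$ phonons. Together with Leibniz's rule, this gives $\nu_{k+k'}(XX')\le\nu_k(X)\nu_{k'}(X')$ for $k+k'\le n$. For a sum of terms, let $\|X\|_\loc$ be the largest total weight of the terms whose support contains a given site, maximized over $\tau$.

Only overlapping terms fail to commute. If the supports in $X$ and $X'$ have at most $b$ and $b'$ sites, it follows that
\begin{equation}
\|[X,X']\|_\loc\le2(b+b')\|X\|_\loc\|X'\|_\loc .
\label{eq:comm}
\end{equation}
For orders $k$ and $k'$ the prefactor is at most $4(k+k')$. We use three further consequences of Eq.~(\ref{eq:nu}).

(a) If $X$ has order $k$ and $\dot X$ is counted as order $k+2$, then $\|\dot X\|_\loc\le2\Gamma n\|X\|_\loc$.

(b) A creation monomial $Qa_{p_1}^\dagger\cdots a_{p_m}^\dagger$, with $Q$ a spin operator, has all column sums equal to $r^m\|Q\|$. Those of its adjoint are no larger. We take its support to be its spins and the modes $p_i$.

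(c) Replacing each term by the creation monomials $X_{I0}\prod_p(a_p^\dagger/r)^{I_p}$ preserves its action on $|0\rangle$ and does not increase the norm. Thus $\|E_k\|_\loc$ and $\|A_k\|_\loc$ are at most $\|F_k\|_\loc$.

Next we invert $\cL$. Let $A$ be a sum of creation monomials of order at most $n$, none of which has $m=l=0$. We claim that
\begin{align}
\|\cL^{-1}A\|_\loc&\le C\|A\|_\loc,\nonumber\\
\|2\mu\,\partial_\theta\cL^{-1}A\|_\loc&\le Cn\|A\|_\loc .
\label{eq:inv}
\end{align}
On a monomial, $\cL$ acts as $2\mu l+\sum_{i=1}^m\Delta^{(i)}$, where $\Delta^{(i)}$ acts on the index $p_i$. The case $m=0$ is division by $2\mu l$. For $m\ge1$, take $K=1\mp\Delta/D$ if $l=0$ and $K=\Delta/2D$ if $l\ne0$. By (i), the absolute row and column sums of $K$ are at most $q=1-1/D$ and $q=1/2$, respectively. With $\bar K=m^{-1}\sum_iK^{(i)}$, the Neumann series gives in both cases
\begin{equation}
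\cL^{-1}=\frac1{mD}\sum_{j\ge0}c_j\bar K^j,\qquad|c_j|\le1,
\end{equation}
where we used (iii) for $l\neq0$. The operator $\bar K^j$ multiplies the total weight of a monomial by at most $q^j$, which settles the bound at spin sites.

For a mode $x$, let $|K|$ be the matrix of absolute values. The part of the weight in which the $i$th index ends at $x$ is at most the initial weight times $\Theta_j(x,p_i)$, where $\Theta_j=\sum_{j'=0}^jq^{j-j'}|K|^{j'}$. Here $j'$ counts the factors that act on that index. The prefactor $1/m$ turns the sum over $i$ into an average, which is at most $\sum_y\Theta_j(x,y)$ with $y$ running over the modes in the support. The kernel $\Theta_j$ does not depend on $m$, and its row sums are at most $(j+1)q^j$. Summing over monomials and over $j$ therefore gives at most $(1-q)^{-2}\|A\|_\loc$ for each choice of $K$. This proves the first inequality. The second follows from $-2i\mu\partial_\theta=\cL-[H_0,\cdot\,]$, because $[H_0,\cdot\,]$ has norm at most $2nD$ on sums of creation monomials.

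We can now bound the whole series. By (ii) and Eq.~(\ref{eq:inv}), $V$ and $W$ have norm at most $Cr$. Likewise $\|H_B\|_\loc\le C$ and $\|\dot W\|_\loc\le C\Gamma r$. For $X$ of order at most 3, Eq.~(\ref{eq:comm}) gives $\|\ad_W^jX\|_\loc\le j!\,(Cr)^j\|X\|_\loc$. The first term of Eq.~(\ref{eq:Vk}) is thus at most $Cn(Cr)^{k-2}$, and the others are at most $C\Gamma(Cr)^{k-2}$. In the Ising case the first term is smaller. There $[V,W]$ is a sum of products $\sigma^x\sigma^x$ with norm at most $C$, and it commutes with $W$. In all cases,
\begin{equation}
\|V_k\|_\loc\le C\Lambda(Cr)^{k-2}.
\end{equation}

Set $\lambda_*^2=c_*/n\Lambda$, with $c_*$ a small constant, and $|X|=4n\|X\|_\loc$. Then $|[X,X']|\le|X||X'|$ through order $n$, and
\begin{equation}
u=\sum_{k=2}^n\lambda_*^k|V_k|\le Cn\Lambda\lambda_*^2=Cc_* .
\end{equation}
Let $f_k=\sum_{k'\le k}\lambda_*^{k'}|F_{k'}|$. By (b), (c) and Eq.~(\ref{eq:inv}), the corresponding sums for $S_{k'}$ and $\cL S_{k'}$ over $k'<k$ are at most $v=Cf_{k-1}$. Equation~(\ref{eq:second}) and (a) then give
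\begin{equation}
f_k\le e^v\left(v^2+2\Gamma n\lambda_*^2v+u\right).
\end{equation}
Suppose $f_{k-1}\le4u$, which is true for $k=2$. For small $c_*$ we have $e^v\le2$, and each of the first two terms in parentheses is at most $u/2$. Hence $f_k\le4u$ for all $k\le n$, and
\begin{equation}
\sum_{k=2}^n\lambda_*^k\|F_k\|_\loc\le C\Lambda\lambda_*^2\le \frac{Cc_*}{n}.
\label{eq:F}
\end{equation}

This brings us to the main result. Let $U$ be the exact evolution operator of Eq.~(\ref{eq:H}) over the run, and let $U_\eff$ be generated by $H_\eff(\tau)$ on $[0,T]$. \textit{Under (i)--(iii), there is $\eps_n=c/n\Lambda$ such that, for all $0<\eps\le\eps_n$ and every normalized spin state $|\Phi\rangle$,}
\begin{equation}
\big\|\,U|0\rangle|\Phi\rangle-|0\rangle U_\eff|\Phi\rangle\big\|\le CNT\,\Gamma\Big(\frac{\eps}{\eps_n}\Big)^{(n-1)/2}.
\label{eq:main}
\end{equation}
\textit{Each $h_k$ is independent of $\eps$ and is a sum of terms on at most $2k+2$ spins. For $1\le k\le n/2-1$, the operator norms of the terms containing a given spin sum to at most $C\Gamma^2\eps_n^{1-k}$.}

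To obtain the last statement, apply Eq.~(\ref{eq:F}) with $2k+2$ in place of $n$. This is allowed because $h_k$ is independent of $n$. The corresponding value $\Lambda_k$ of $\Lambda$ is at most $\min\{\Lambda,(2k+3)\Gamma\}$. The bound is then $C\Lambda_k(Ck\Lambda_k)^k\le Ck^3\Gamma^2(Cn\Lambda)^{k-1}$, and the factor $k^3$ can be absorbed in the constants.

To prove Eq.~(\ref{eq:main}), we turn the formal factors into unitary matrices. Work in the space with at most $n+1$ quanta in each mode, and let $\hat H$ be the compression of $H$ to it. In $W$ and $S$, replace $a_p$ by $\Pi_pa_p\Pi_p$, where $\Pi_p$ projects on at most $n$ quanta in mode $p$. Call the results $\hat W$ and $\hat S$. For a complex value $z$ of the parameter $\lambda$, define
\begin{align}
Y(z)&=e^{z\hat W}e^{\hat S(z)},\\
R(z)&=Y^{-1}\big[\hat H(z)Y-i(2\mu\partial_\theta+z^2\partial_\tau)Y\big].\nonumber
\end{align}
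For $z=\lambda$ the matrix $Y$ is unitary, and it equals the identity at $\tau=0,T$. It maps the vacuum to states with at most $n$ quanta per mode, on which $\hat H$ and $H$ agree exactly. The function $R(z)$ is entire. Its Taylor coefficients of order $k\le n$ create at most $k$ phonons from the vacuum, so the cutoffs do not affect them there. By Eq.~(\ref{eq:vac}), the Taylor polynomial of $R(z)|0\rangle$ through order $n$ is $\sum_kz^kE_k|0\rangle$.

We bound $R$ on the circle $|z|=\lambda_0=e^{-4}\lambda_*$. For this purpose the weight of a term is its largest column sum over the whole finite space, without derivatives. Equation~(\ref{eq:comm}) still holds. By (b), the bounds on $W$, $S_k$ and their first derivatives carry over to $\hat W$ and $\hat S_k$, and $\|\hat H\|_\loc\le Cn$. With $\partial=2\mu\partial_\theta+z^2\partial_\tau$,
\begin{align}
R={}&e^{\ad_{\hat S}}\big[e^{z\ad_{\hat W}}\hat H-iz\,\phi(z\ad_{\hat W})\partial\hat W\big]\nonumber\\
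&-i\phi(\ad_{\hat S})\partial\hat S .
\end{align}
Consider a nested commutator in this expression. Let its innermost operator $X$ have supports of size at most $b_X$, followed by $j_1$ factors $\hat W$ and $j_2$ factors $\hat S_{k_i}$. Each commutator costs at most $2b$, where $b=b_X+2j_1+2\sum_ik_i$, and $b^{j_1+j_2}/j_1!j_2!\le e^{2b}$. The sum of all these commutators therefore has norm at most
\begin{equation}
e^{2b_X}\|X\|_\loc\sum_{j_1,j_2}\big(2\lambda_*\|\hat W\|_\loc\big)^{j_1}\Big(2\sum_k\lambda_*^k\|\hat S_k\|_\loc\Big)^{j_2}.
\end{equation}
For small $c_*$ both ratios are at most $1/2$. The operator $X$ is $\hat H$, $z\partial\hat W$ or $z^k\partial\hat S_k$, with $b_X=2$, $2$ and $2k$. By Eqs.~(\ref{eq:inv}) and (\ref{eq:F}), the quantities $e^{2b_X}\|X\|_\loc$ sum to at most $Cn$. Hence $\|R(z)\|_\loc\le Cn$.

There are at most $4N$ sites, and $\|e_I\|^2=\prod_pI_p!/n^{I_p}\le1$ on the finite space. It follows that $\|R(z)|0\rangle|\Phi\rangle\|\le CNn$. For $\lambda\le\lambda_0/2$, Cauchy's estimate gives
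\begin{equation}
\big\|[R(\lambda)-\eps H_\eff]|0\rangle|\Phi\rangle\big\|\le CNn(\lambda/\lambda_0)^{n+1}.
\label{eq:res}
\end{equation}
Let $|\Phi(\tau)\rangle$ evolve under $H_\eff$, and put $|\Psi\rangle=Y|0\rangle|\Phi(\tau)\rangle$. Then $(H-i\partial_t)|\Psi\rangle=Y[R-\eps H_\eff]|0\rangle|\Phi(\tau)\rangle$. By Duhamel's formula, the left side of Eq.~(\ref{eq:main}) is at most $T/\eps$ times the bound in Eq.~(\ref{eq:res}). This is $CNTn\lambda_0^{-2}(\eps/\lambda_0^2)^{(n-1)/2}$. Since $n\lambda_0^{-2}\le C\Gamma n^3\le C\Gamma2^{n-1}$, any $\eps_n\le\lambda_0^2/4$ yields Eq.~(\ref{eq:main}).

For $\kappa=0$ and small $\eps$, use the ramp with $\Gamma=O(\ln n)$ and take the largest $n$ for which $\eps\le\eps_n/e^2$. The error is then at most
\begin{equation}
CNTe^{-c/[\eps\ln(1/\eps)]}\quad\text{or}\quad CNTe^{-c/\sqrt\eps},
\label{eq:exp}
\end{equation}
in the Ising and general cases, respectively. The probability of finding any phonon at the end is at most the square of this error. For $\kappa=1$ the same holds as long as this $n$ is at most $\mu/D$. For smaller $\eps$, Eq.~(\ref{eq:main}) gives a power law with $n=\lfloor\mu/D\rfloor$.

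Although the phonons end up disentangled, they do change the spin dynamics. In the Ising case with $\kappa=0$ one finds $S_2=0$ and $[\dot W,W]=0$. Then $F_4=\frac12\ad_W^2H_B$, and
\begin{equation}
h_1=-2\sum_j\zeta_j\,(B_j^y\sigma_j^y+B_j^z\sigma_j^z),
\end{equation}
with $\zeta_j=(g\Delta^{-2}g^T)_{jx,jx}$. This is the known Debye-Waller reduction of the field~\cite{sheils}. A single ion prepared along $x$, in a field $B$ along $y$, is found in its initial state with probability $\cos^2[\int B(1-2\eps\zeta)\,d\tau]+O(\eps^2)$. Thus even Ising-axis probabilities shift at first order in $\eps$, and an uncorrected run needs a duration of order $1/\eta$ to reach accuracy $\eta$. One can absorb this $h_1$ by recalibrating the field, but the higher $h_k$ may couple many spins.

All the $h_k$ can be removed together, because Eq.~(\ref{eq:main}) makes the measured values nearly analytic in $\eps$. Let $O$ be a spin observable with $\|O\|\le1$. Let $\langle O\rangle_\eps$ be its exact expectation value at the end of the run, and $\langle O\rangle_0$ its value under $h_0$ alone. If $O$ acts on $s$ spins, put
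\begin{equation}
\rho=c\min\{(n\Lambda)^{-1},\ \Gamma^{-2}e^{-CT}\},\qquad\Omega=3^s .
\end{equation}
For arbitrary $O$, one may instead replace $e^{-CT}$ by $1/NT$ and put $\Omega=e^2$. We use the well-conditioned Chebyshev form of Richardson extrapolation~\cite{low,harley}, which has also been applied to Trotter errors~\cite{watson}. For $i=1,\dots,M$, let $\vartheta_i=(2i-1)\pi/4M$ and
\begin{equation}
\eps^{(i)}=\frac\rho4\sin^2\vartheta_i,\qquad\gamma_i=\frac{(-1)^{i-1}}{M}\cot\vartheta_i .
\end{equation}
Our second result is that, \textit{under (i)--(iii), runs with the same waveforms at these $M$ values of $\eps$ satisfy}
\begin{multline}
\Big|\sum_i\gamma_i\langle O\rangle_{\eps^{(i)}}-\langle O\rangle_0\Big|\\
\le C(1+\ln M)\big(\Omega\,4^{-M}+NT\,\Gamma\,2^{-n}\big),
\label{eq:extra}
\end{multline}
\textit{and no run lasts longer than $16M^2T/\rho$.}

The key step is to show that $\|U_\eff^{-1}OU_\eff\|\le\Omega$ for complex $|\eps|\le\rho$, where $H_\eff$ is no longer Hermitian. Write $h_0=\sum_Zh_Z$, with Hermitian terms on sets $Z$ of at most two spins and $\sum_{Z\ni x}\|h_Z\|\le{\cal J}$. By (i)--(iii), ${\cal J}\le C$. Write $H_\eff-h_0=\sum_ZQ_Z$. Taking $\rho\le\eps_n/18$, our bound on the $h_k$ gives
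\begin{equation}
\xi=\max_{x,\tau}\sum_{Z\ni x}3^{|Z|}\|Q_Z\|\le C\Gamma^2\rho .
\end{equation}
For arbitrary $O$ we have $NT\xi\le1$. Both $U_\eff$ and its inverse then have norm at most $e^{NT\xi}\le e$, as required.

For local $O$ we use a generating-function form of the Lieb-Robinson argument~\cite{lr}, in the spirit of multi-commutator bounds~\cite{bru}. Let $X(t')$ solve $X'=i[H_\eff(T-t'),X]$ with $X(0)=O$, so that $X(T)=U_\eff^{-1}OU_\eff$. Let ${\cal E}_x$ be the normalized partial trace over spin $x$. For a set $P$ of spins, define $\cD_P=\prod_{x\in P}(1-{\cal E}_x)$, and put
\begin{equation}
{\cal N}(t',y)=\sum_Py^{|P|}\|\cD_PX(t')\|,\qquad0\le y\le1 .
\end{equation}
For any $h$ supported on $Z$, the map $\cD_{P\setminus Z}$ commutes with $[h,\cdot\,]$. Also, $[h,\cdot\,]$ annihilates the range of $\prod_{x\in Z}{\cal E}_x$. Telescoping $1-\prod_{x\in Z}{\cal E}_x$ and using $\|{\cal E}_x\|\le1$, we find
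\begin{equation}
\|\cD_P[h,X]\|\le2^{|P\cap Z|+1}\|h\|\sum_{x\in Z}\|\cD_{(P\setminus Z)\cup\{x\}}X\| .
\label{eq:DP}
\end{equation}
The terms $h_Z$ disjoint from $P$ conjugate $\cD_PX$ by a unitary and do not change its norm. We apply Eq.~(\ref{eq:DP}) to the other $h_Z$ and to all the $Q_Z$. The sum over the possible sets $P\cap Z$, with weight $(2y)^{|P\cap Z|}$, gives $(1+2y)^{|Z|}-1\le8y$ for $h_Z$ and $(1+2y)^{|Z|}\le3^{|Z|}$ for $Q_Z$. The remaining sum is at most $\sum_x\sum_{P\not\ni x}y^{|P|}\|\cD_{P\cup\{x\}}X\|=\partial_y{\cal N}$. In terms of the upper right derivative in $t'$,
\begin{equation}
\partial_{t'}{\cal N}\le(16{\cal J}y+2\xi)\,\partial_y{\cal N}.
\end{equation}
Thus ${\cal N}$ does not increase along the curve $y'=-16{\cal J}y-2\xi$ with $y(0)=1$. This curve stays nonnegative up to time $T$ if $2\xi Te^{16{\cal J}T}\le1$, which our choice of $\rho$ ensures. Hence $\|X(T)\|\le{\cal N}(T,y(T))\le{\cal N}(0,1)\le3^s$.

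The function $\langle\Phi|U_\eff^{-1}OU_\eff|\Phi\rangle$ is therefore analytic in $\eps$ and bounded by $\Omega$ on $|\eps|\le\rho$. It equals $\langle O\rangle_0$ at $\eps=0$. On $(0,\rho/4]$ it differs from its Taylor polynomial of degree $M-1$ by at most $\frac43\Omega4^{-M}$. By Eq.~(\ref{eq:main}), it differs from $\langle O\rangle_\eps$ there by at most $CNT\Gamma2^{-n}$. The $\gamma_i$ are the Lagrange weights for evaluation at zero, so they reproduce the polynomial exactly. Moreover $\sum_i|\gamma_i|\le\sum_i4/[\pi(2i-1)]\le2+\ln M$. This proves Eq.~(\ref{eq:extra}). The bound on the duration follows from $\sin\vartheta_1\ge1/2M$.

At fixed $T$ and $s$, accuracy $\eta$ requires $M=O(\ln\frac1\eta)$ and $n=O(\ln\frac N\eta)$. In the Ising case the longest run lasts $O(\ln^2\frac1\eta\,\ln\frac N\eta\,\ln\ln\frac N\eta)$. When $\kappa=1$, this $n$ must still obey (iii). Statistical errors are amplified by at most $2+\ln M$, and no knowledge of the corrections $h_k$ is needed. The prefactor grows as $e^{CT}$. With the second choice of $\rho$ it is instead proportional to $NT^2$, up to logarithms, and the result covers the probability of any product state along any axis.

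The XY and Heisenberg models differ from the Ising model at only one point in the proof. Their forces do not commute, so the first term of Eq.~(\ref{eq:Vk}) contains phonon operators and $\Lambda$ grows from $\Gamma$ to $\Gamma+n$. The longest run then lasts $O(\ln^2\frac1\eta\,\ln^2\frac N\eta)$. Entanglement witnesses need no separate treatment, since Eq.~(\ref{eq:main}) bounds the full state. The obstruction described in Ref.~\cite{wf} comes from the spin-dependent displacement that is present at the time of measurement, and the smooth ramp removes it.

Our results have limits. The phonons must start in their ground state, and we do not treat heating or terms beyond first order in the Lamb-Dicke expansion. Assumption (i) excludes beat notes inside the band. Reference~\cite{sheils}, by contrast, also considers thermal phonons and programmable couplings. We have not optimized the constants, and we do not claim that the exponents in Eq.~(\ref{eq:exp}) are optimal.

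To summarize, the lowest-order decoupling of phonons from Ising-axis probabilities extends to every order, every observable and noncommuting forces, provided the force is switched smoothly and the spin Hamiltonian is renormalized. Extrapolation in the laser power removes the renormalization. The intrinsic phonon error in local observables of an $N$-ion simulator can thus be reduced to $\eta$ with a slowdown that is only polylogarithmic in $N/\eta$.

\section{Acknowledgements}
The model and the idea of factorizing its evolution operator are taken from Ref.~\cite{wf}.

\end{document}
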